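\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Main}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{definition}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\PP{\mathbb P}
\newcommand\cO{\mathcal O}
\newcommand\fm{\mathfrak m}
\newcommand\ot{\otimes}
\newcommand\To{\longrightarrow}
\newcommand\red{\mathrm{red}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\Proj{\operatorname{Proj}}
\newcommand\coker{\operatorname{coker}}
\newcommand\Cone{\operatorname{Cone}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\RHom{R\operatorname{Hom}}
\newcommand\tr{\operatorname{tr}}

\begin{document}

\title[Generalised Tjurina numbers]{Reduced Koszul complexes and generalised Tjurina numbers}
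\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An isolated complete intersection singularity of dimension $n$ has generalised Tjurina numbers $\tau_0,\dots,\tau_n$. They include the usual Tjurina number $\tau_1$ and the Kohn-Rossi Hodge numbers of the link. We show that the sequence is convex in codimension two, whereas in large codimension the differences between $\tau_1,\dots,\tau_{n-1}$ are arbitrary apart from the symmetry $\tau_j=\tau_{n-j}$.

The second statement comes from realising the Hilbert function of any Artinian Gorenstein algebra generated in degrees $0$ and $1$ as the sequence $\mu-\tau_j$, where $\mu$ is the Milnor number.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}

\section*{Introduction}
Let $X\subset(\C^N,0)$ be an isolated complete intersection singularity (ICIS) of dimension $n\geq2$, cut out by $c=N-n$ functions. Its Jacobian matrix $\phi:\cO_X^N\to\cO_X^c$ presents the module $T:=\coker\phi$ of first order deformations. Writing $I_c(\phi)$ for the ideal of maximal minors, we get the \emph{generalised Tjurina numbers}\footnote{For $1\le j\le n$ we have $\Sym^jT=\Ext^j(\Omega_X^j,\cO_X)$, which is dual to $H^{n-j}_{\fm}(\Omega^j_X)$. So for $1\le j\le n-2$, $\tau_j$ is the Kohn-Rossi Hodge number $h^{j,n-1-j}$ of the link of $X$ \cite{Ya}.}
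\begin{equation}\label{taus}
\tau_0\ :=\ \dim\cO_X/I_c(\phi)\quad\text{and}\quad\tau_j\ :=\ \dim\Sym^j_{\cO_X}T,\quad1\le j\le n.
\end{equation}
They satisfy $\tau_j=\tau_{n-j}$, and $\tau_1$ is the Tjurina number $\tau$.

The numbers \eqref{taus} have mostly been compared with the Milnor number $\mu$. Greuel \cite{G2} proved $\tau_0\le\mu$ and Looijenga-Steenbrink \cite{LS} proved $\tau\le\mu$. Vosegaard showed that $\tau=\mu$ characterises quasi-homogeneity \cite{V1}, and studied the whole sequence in \cite{V2}.

Here we compare them with each other. They all coincide when $X$ is a hypersurface, and also when $X$ is quasi-homogeneous \cite{Na, G2}. To our knowledge it has not been decided whether $\tau_j\le\tau$ for all $1\le j\le n-1$, or whether any other inequality holds between two of these numbers. The question is relevant to the problem of bounding $\mu$ in terms of $\tau$ \cite{Al, PU}, because $\mu\le\tau_0+\dots+\tau_n$; see Appendix \ref{app}. We show that the inequality holds in codimension two, and that in general there is no such inequality at all.

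\begin{Main}\label{main1}
\emph{(i)} If $c\le2$ then $2\tau_j\le\tau_{j-1}+\tau_{j+1}$ for $1\le j\le n-1$. In particular
$$
\tau_0\ \geq\ \tau_1\ \geq\ \cdots\ \geq\ \tau_{\lfloor n/2\rfloor}.
$$
\emph{(ii)} Let $n\geq4$, and let $a_1,\dots,a_{n-1}$ be any integers with $a_1=0$ and $a_j=a_{n-j}$. Then there is an ICIS of dimension $n$ with
$$
\tau_j\ =\ \tau+a_j\quad\text{for}\quad1\le j\le n-1.
$$
\end{Main}

For $n\le3$ the symmetry leaves nothing to compare in (ii). Part (i) is a short consequence of the set-up in Section \ref{sect:K}. For (ii) we construct singularities whose differences $\mu-\tau_j$ are prescribed. Grade the ring $\C[[x_1,\dots,x_N]][p_1,\dots,p_c]$ by $\deg x_l=0$ and $\deg p_i=1$.

\begin{Main}\label{main2}
Let $n,c\geq2$ and $N=n+c$. Let $A=A_0\oplus\dots\oplus A_{n-2}$ be a finite dimensional graded quotient of $\C[[x_1,\dots,x_N]][p_1,\dots,p_c]$ which is Gorenstein, with socle in degree $n-2$. Then there is an ICIS $X\subset(\C^N,0)$ of dimension $n$ with $\tau_0=\tau_n=\mu$ and
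$$
\mu-\tau_j\ =\ \dim A_{j-1}\quad\text{for}\quad1\le j\le n-1.
$$
\end{Main}

For instance we obtain a fourfold in $\C^7$ with
\begin{equation}\label{example}
(\tau_0,\dots,\tau_4)\ =\ (\mu,\ \mu-7,\ \mu-6,\ \mu-7,\ \mu),
\end{equation}
so the bound $c\le2$ in Theorem \ref{main1}(i) is sharp. The singularities of Theorem \ref{main2} have $\tau<\mu$, so they are not quasi-homogeneous. Hence $\tau$ cannot be replaced by $\tau_0$ in Vosegaard's criterion for any $n,c\geq2$.

\begin{Rmk}
Both proofs take place on the projectivisation $\Proj\Sym T$ of the dual obstruction cone of $X$. Oh \cite{Oh} uses the surjective cosection given by the Euler vector field on such a projectivisation to define a reduced cycle in the sense of Kiem-Li \cite{KL}. When $X$ is a cone we carry out this reduction on the Koszul complex itself. The outcome, Proposition \ref{prop:cone}, is a form of the isomorphisms of Naruki and Greuel \cite{Na, G2}, and of the duality for Jacobian rings of projective complete intersections \cite{Ko, Di}. We prove it because we need it in all weights. For the duality between symmetric powers in a more general setting see \cite{EU}.

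The new step is Section \ref{sect:pert}, which computes all the $\tau_j$ for suitable perturbations of a cone. The algebra behind \eqref{example} is a smaller version of Stanley's example of a non-unimodal Gorenstein Hilbert function \cite{St}. Examples with many valleys are due to Boij \cite{Bo}.

We do not decide whether $\tau_j\le\tau_0$ always holds when $c\geq3$. We also make no claim about the ratios $\tau_j/\tau$ or the optimal bound for $\mu/\tau$.
\end{Rmk}

\subsection*{Notation}
We write $P:=\C[x_1,\dots,x_N,p_1,\dots,p_c]$, and $P_j$ for its part of degree $j$ in the variables $p_i$. The word \emph{weight} is reserved for a second grading, introduced in Section \ref{sect:red}. For a complex of sheaves $K$ we write $H^q(K)$ for its hypercohomology. Dimensions of modules are taken over $\C$.

\tableofcontents

\section{Koszul complex on the projectivisation}\label{sect:K}
In this section we express all the numbers \eqref{taus} through the twists of one complex. For a hypersurface every module in \eqref{taus} is the Tjurina algebra, so we assume $c\geq2$ until the Appendix.

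\subsection{Set-up}
Let $R$ be the local ring of $(\C^N,0)$, and let $g_1,\dots,g_c\in R$ be equations of $X$. Put
$$
Z\ :=\ \Proj R[p_1,\dots,p_c]\ =\ \Spec R\times\PP^{c-1},\qquad W\ :=\ \sum_ip_ig_i.
$$
The partial derivatives of $W$ form a section
$$
s\ :=\ \Big(\frac{\partial W}{\partial x_l},\ \frac{\partial W}{\partial p_i}\Big)\quad\text{of}\quad V\ :=\ \cO_Z(1)^{\oplus N}\oplus\cO_Z^{\oplus c}.
$$
Its zero scheme is $\Proj\Sym T$. This is supported on $\{0\}\times\PP^{c-1}$ because the singularity is isolated.

Let $K$ be the Koszul complex of $s$, with $\Lambda^iV^*$ in degree $-i$. We denote the standard generators of $V^*$ by $\xi_l$ and $\eta_i$, so that the differential is
$$
D\xi_l\ =\ \partial W/\partial x_l,\qquad D\eta_i\ =\ g_i.
$$
Since the cohomology of $K$ has proper support, each $H^q(K(j))$ is finite dimensional and Grothendieck-Serre duality applies. We have $\dim Z=N+c-1$ and $\omega_Z\cong\cO_Z(-c)$.

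\subsection{Cohomology}
Write $S_0:=\cO_X/I_c(\phi)$ and $S_j:=\Sym^jT$ for $j\geq1$. The first page of the hypercohomology spectral sequence of $K(j)$ has two rows.
\begin{itemize}
\item The \emph{bottom row}, coming from $H^0(\PP^{c-1},-)$, is the degree $j$ part of the Koszul complex of the partial derivatives of $W$ over $R[p]$. It ends in degrees $-1,0$ with
\begin{equation}\label{pres}
D\ :\ \bigoplus_lR[p]_{j-1}\,\xi_l\ \oplus\ \bigoplus_iR[p]_j\,\eta_i\ \To\ R[p]_j.
\end{equation}
\item The \emph{top row} consists of the terms
\begin{equation}\label{top}
R\ot\Lambda^a\langle\eta_i\rangle\ot\Lambda^b\langle\xi_l\rangle\ot H^{c-1}\big(\PP^{c-1},\cO(j-b)\big),\qquad b\geq j+c.
\end{equation}
Such a term has total degree $c-1-a-b\le-1-j$.
\end{itemize}

\begin{Lemma}\label{lem:K}
Let $0\le j\le n$. Then $H^q(K(j))=0$ for $q\neq0,-1$, and
$$
H^0(K(j))\ \cong\ S_j,\qquad H^{-1}(K(j))\ \cong\ S_{n-j}^{\,*}.
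$$
Both spaces have dimension $\tau_j$.
\end{Lemma}
\begin{proof}
The two rows lie in degrees $\le0$, so $H^q(K(j))=0$ for $q>0$. For $j\geq1$ the top row lies in degrees $\le-2$, so $H^0(K(j))$ is the cokernel $S_j$ of \eqref{pres}. For $j=0$ there is one more differential, from the term \eqref{top} with $(a,b)=(0,c)$ to $\cO_X$. It is given by the maximal minors of $\phi$, as in Kempf's construction of the Eagon-Northcott complex \cite[Chapter 6]{We}. So $H^0(K)=S_0$.

The bundle $V$ has rank $N+c$ and determinant $\cO_Z(N)$, so $K^\vee\cong K(N)[-N-c]$. Duality then reads
$$
H^q(K(j))^*\ \cong\ H^{-1-q}(K(n-j)).
$$
This identifies $H^{-1}(K(j))$ and gives the vanishing for $q<-1$.

It remains to show that $\chi(K(j))=0$. The critical locus of $g=(g_1,\dots,g_c)$ is finite over the discriminant, which is a hypersurface in $\C^c$ \cite[Chapter 2]{Lo}. After a linear change of the $g_i$, we may assume that the first coordinate axis meets the discriminant only at $0$. Then the Koszul complex $K_1$ obtained by omitting the component $g_1$ of $s$ is still exact away from $\{0\}\times\PP^{c-1}$. As $K$ is the cone of $g_1:K_1\to K_1$, its Euler characteristic vanishes.
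\end{proof}

In particular we recover the symmetry $\tau_j=\tau_{n-j}$.

\section{Reduced complex of a cone}\label{sect:red}
Now suppose that $g_1,\dots,g_c$ are homogeneous polynomials of the same degree $d\geq2$. Replacing $R$ by $\C[x]$ changes none of the cohomology groups above, so we do so. We assign the weights
$$
\operatorname{wt}x_l=1,\qquad\operatorname{wt}p_i=-d,\qquad\operatorname{wt}\xi_l=-1,\qquad\operatorname{wt}\eta_i=d.
$$
Then $W$ has weight zero and $D$ preserves weights.

\subsection{The cosection}
The Euler vector field of this grading corresponds to the weight zero element
$$
\varepsilon\ :=\ \sum_lx_l\,\xi_l\ -\ d\sum_ip_i\,\eta_i\ \in\ \Gamma\big(V^*(1)\big).
$$
We view it as a cosection $\varepsilon:V\to\cO_Z(1)$. It is surjective since the $p_i$ have no common zero on $Z$. Euler's identity gives $\varepsilon(s)=D\varepsilon=0$. So $s$ is a section of the vector bundle $V^{\red}:=\ker\varepsilon$, which has rank $\dim Z$ and determinant $\cO_Z(N-1)$.

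\begin{Def}
The \emph{reduced complex} $K^{\red}$ is the Koszul complex of $s\in\Gamma(V^{\red})$.
\end{Def}

There is an exact sequence of complexes
\begin{equation}\label{ses}
0\ \To\ K^{\red}(-1)[1]\ \xrightarrow{\ \varepsilon\wedge\ }\ K\ \To\ K^{\red}\ \To\ 0,
\end{equation}
in which the second map is a map of dg algebras.

\begin{Lemma}\label{lem:van}
For $-1\le j\le n$ we have $H^q(K^{\red}(j))=0$ unless $q=0$.
\end{Lemma}
\begin{proof}
Let $Q:=T_{\PP^{c-1}}(-1)$. Projecting $V^{\red}$ to $\cO_Z(1)^{\oplus N}$ and dualising gives
$$
0\ \To\ \cO_Z(-1)^{\oplus N}\ \To\ (V^{\red})^*\ \To\ R\ot Q\ \To\ 0.
$$
So the term of $K^{\red}(j)$ in degree $-i$ is filtered by copies of $R\ot\Lambda^aQ\,(j-b)$ with $a+b=i$.

By the Euler sequence, $\Lambda^aQ$ has a left resolution whose $r$th term is a sum of copies of $\cO(-r)$. Hence it is $0$-regular: $H^r(\Lambda^aQ\,(e))=0$ whenever $r>0$ and $e\geq-r$. So if $r>0$, a nonzero group $H^r(\Lambda^aQ\,(j-b))$ has $b\geq r+1+j\geq r$. It therefore contributes in total degree $r-a-b\le0$, and so do the groups with $r=0$. This proves the vanishing for $q>0$ and $j\geq-1$.

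Since $(K^{\red})^\vee\cong K^{\red}(N-1)[-\dim Z]$, duality gives
\begin{equation}\label{dualred}
H^q\big(K^{\red}(j)\big)^*\ \cong\ H^{-q}\big(K^{\red}(n-1-j)\big).
\end{equation}
The vanishing for $q<0$ and $j\le n$ follows.
\end{proof}

\subsection{Duality}
Put $w:=2(cd-N)$.

\begin{Prop}\label{prop:cone}
For the cone $X$ the following hold.
\begin{enumerate}
\item[(a)] For $1\le j\le n$, multiplication by $\varepsilon$ is an isomorphism $S_{j-1}\to H^{-1}(K(j))$. Moreover $\tau_0=\dots=\tau_n=\mu$.
\item[(b)] There is a linear form $\tr:S_{n-1}\to\C$, vanishing in all weights other than $w$, such that
$$
S_j\times S_{n-1-j}\ \To\ \C,\qquad(a,b)\ \longmapsto\ \tr(ab),
$$
is a perfect pairing for $0\le j\le n-1$.
\item[(c)] $S_n$ vanishes in weights greater than $w-c(d-1)$.
\end{enumerate}
\end{Prop}
\begin{proof}
For $0\le j\le n$, Lemma \ref{lem:van} turns the long exact sequence of \eqref{ses} into two isomorphisms
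\begin{equation}\label{isos}
S_j\ \cong\ H^0\big(K^{\red}(j)\big),\qquad\varepsilon:\ H^0\big(K^{\red}(j-1)\big)\ \cong\ H^{-1}(K(j)).
\end{equation}
These give the first claim of (a). By Lemma \ref{lem:K} it implies $\tau_{j-1}=\tau_j$. The common value is $\mu$, by Greuel's theorem that $\tau=\mu$ for a quasi-homogeneous ICIS of positive dimension \cite{G2}.

The pairing \eqref{dualred} is the product in $K^{\red}$, followed by the projection to the top exterior power and the residue map. The first isomorphism of \eqref{isos} respects products, so we obtain the perfect pairings in (b). Wedging with $\varepsilon$ identifies the top exterior powers of $(V^{\red})^*$ and $V^*$, up to a twist and without changing weights. Thus both here and in Lemma \ref{lem:K} the residue extracts the coefficient of
$$
\frac{\xi_1\cdots\xi_N\ \eta_1\cdots\eta_c}{x_1\cdots x_N\ p_1\cdots p_c}\,,
$$
whose weight is $w$. This proves (b).

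Finally $S_n$ is dual to $H^{-1}(K)$, with weights adding up to $w$. To compute $H^{-1}(K)$ we may replace $K$ by the quasi-isomorphic Koszul complex of the $\partial W/\partial x_l$ on $X\times\PP^{c-1}$. Then the only term of total degree $-1$ in the spectral sequence is $\cO_X\ot\Lambda^c\langle\xi_l\rangle\ot H^{c-1}(\cO(-c))$. Its weights are at least $cd-c$, which proves (c).
\end{proof}

We will use (a) in the following explicit form.

\begin{Lemma}\label{lem:syz}
Let $1\le j\le n$ and $u:=-(j-1)d$. In weights less than $u+d-2$, the kernel of \eqref{pres} is $P_{j-1}\cdot\varepsilon$.
\end{Lemma}
\begin{proof}
The group $H^{-1}(K(j))$ is the quotient of this kernel by the images of the terms of total degree $-2$ in the spectral sequence. In the bottom row these terms are
$$
P_{j-2}\,\xi_l\xi_{l'},\qquad P_{j-1}\,\xi_l\eta_i,\qquad P_j\,\eta_i\eta_{i'},
$$
with weights at least $u+d-2$, $u+d-1$ and $u+d$ respectively. The top row contributes only when $j=1$, so that $u=0$, and then only through $(a,b)=(0,c+1)$. That term has weights at least $cd-c-1\geq d-2$. So in weights less than $u+d-2$ the kernel equals $H^{-1}(K(j))$, and Proposition \ref{prop:cone}(a) applies.
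\end{proof}

\section{Perturbations of a cone}\label{sect:pert}
We now call the cone of Section \ref{sect:red} $X_0$. We keep the notation $g_i,W,D,S_j$ for its data.

Let $k\geq0$, and let $\lambda:P_{n-2}\to\C$ be a linear form vanishing on all monomials of degree greater than $k$ in $x$. Put $\nu:=w+(n-2)d$, which by Proposition \ref{prop:cone}(b) is the top weight of $S_1$. We assume
\begin{equation}\label{large}
d\ >\ k+2\qquad\text{and}\qquad\nu\ >\ 2k+1.
\end{equation}
Both hold when $d$ is large.

\subsection{The perturbed singularity}
The relations defining $S_{n-2}$ as a quotient of $P_{n-2}$ have degree at least $d-1>k$ in $x$. So $\lambda$ descends to $S_{n-2}$, where it vanishes outside the weights in $[-(n-2)d,\ k-(n-2)d]$. By Proposition \ref{prop:cone}(b) there is an element
$$
\theta\ =\ \sum_{v=\nu-k}^{\nu}\theta_v\ \in\ P_1,\qquad\operatorname{wt}\theta_v=v,
$$
such that
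\begin{equation}\label{theta}
\lambda(a)\ =\ \tr(\theta a)\quad\text{for all}\quad a\in P_{n-2}.
\end{equation}
The weights $v$ are positive by \eqref{large}. We define polynomials $h_i\in\C[x]$ by
$$
W'\ :=\ \sum_v\frac{\theta_v}{v}\ =\ \sum_ip_ih_i.
$$
They have order greater than $d$. Let $X\subset(\C^N,0)$ be the germ cut out by the $g_i+h_i$. The initial forms $g_i$ are a regular sequence, so $X$ is a complete intersection of dimension $n$.

\begin{Thm}\label{thm:pert}
The germ $X$ is an ICIS with the same Milnor number $\mu$ as $X_0$. It has $\tau_0=\tau_n=\mu$, and for $1\le j\le n-1$ the difference $\mu-\tau_j$ is the rank of the pairing
\begin{equation}\label{cat}
P_{j-1}\times P_{n-1-j}\ \To\ \C,\qquad(a,b)\ \longmapsto\ \lambda(ab).
\end{equation}
\end{Thm}
\begin{proof}
Fix $1\le j\le n$ and put $u:=-(j-1)d$. Let $M_1$ and $M_0$ be the source and target of \eqref{pres}, with coefficients in $\C[[x]]$. Let $D':M_1\to M_0$ be defined like $D$, using $W'$ in place of $W$. Then the completion of the module $\Sym^jT$ of $X$ is $\coker(D+D')$. We make three observations about weights.
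\begin{enumerate}
\item[(A)] $M_1$ has weights at least $u-1$, and $D'$ raises weights by at least $\nu-k$.
\item[(B)] If $j\le n-1$, then $S_j$ vanishes in weights greater than $u+\nu$. Indeed it is dual to $S_{n-1-j}$, whose weights are at least $-(n-1-j)d$.
\item[(C)] If $j=n$, then $S_j$ vanishes in all weights $\geq u+\nu-k=w-d-k$. This follows from Proposition \ref{prop:cone}(c), since $c(d-1)\geq2d-2>d+k$.
\end{enumerate}

By (B) and (C), $D$ is surjective on the parts of weight greater than $u+\nu$. Since $D'$ strictly raises weights, successive approximation shows that $D+D'$ is surjective there too. So we may divide $M_1$ and $M_0$ by these parts without changing either cokernel. The quotients are finite dimensional. In particular, taking $j=1$, we see that $X$ has an isolated singularity.

We split each quotient into a \emph{low} part, of weights $\le u+k$, and a \emph{high} part, of weights in $(u+k,\ u+\nu]$. By (A), $D'$ takes the high part to weights greater than $u+\nu$, which we have set to zero. It takes the low part to weights at least $u-1+\nu-k$, and this exceeds $u+k$ by \eqref{large}. So in this splitting
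$$
D+D'\ =\ \begin{pmatrix}D_{\mathrm{low}}&0\\D'&D_{\mathrm{high}}\end{pmatrix}.
$$
The snake lemma gives
\begin{equation}\label{snake}
\tau_j(X)\ =\ \dim S_j\ -\ \operatorname{rank}\big(D':\ker D_{\mathrm{low}}\To\coker D_{\mathrm{high}}\big).
\end{equation}

Since $k<d-2$, Lemma \ref{lem:syz} says that $\ker D_{\mathrm{low}}$ is the low part of $P_{j-1}\cdot\varepsilon$. The Euler vector field multiplies a polynomial of weight $v$ by $v$. So for $a\in P_{j-1}$,
$$
D'(a\,\varepsilon)\ =\ a\Big(\sum_lx_l\frac{\partial}{\partial x_l}-d\sum_ip_i\frac{\partial}{\partial p_i}\Big)W'\ =\ a\,\theta.
$$
If $a$ has weight greater than $u+k$, then $a\theta$ has weights greater than $u+\nu$ and vanishes in $S_j$. Hence the image of the map in \eqref{snake} is all of $\theta S_{j-1}\subset S_j$. By Proposition \ref{prop:cone}(a) we obtain
$$
\tau_j(X)\ =\ \mu(X_0)\ -\ \dim\theta S_{j-1}.
$$
For $j\le n-1$, Proposition \ref{prop:cone}(b) and \eqref{theta} show that $\dim\theta S_{j-1}$ is the rank of \eqref{cat}. For $j=n$, the space $\theta S_{n-1}$ has weights at least $u+\nu-k$, so it is zero by (C). Thus $\tau_n(X)=\mu(X_0)$, and $\tau_0(X)=\tau_n(X)$ by Lemma \ref{lem:K}.

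It remains to check that $\mu(X)=\mu(X_0)$. This is standard for semi-quasi-homogeneous singularities, cf.\ \cite{GH}; we recall the reason. After a general linear change of the equations, $(g_1,\dots,g_r)$ defines an ICIS for every $r\le c$. By the L\^e-Greuel formula \cite{G1}, $\mu(X_0)$ is then the alternating sum of the colengths of the ideals
$$
(g_1,\dots,g_{r-1})\ +\ I_r\big(\partial g_i/\partial x_l\big)_{i\le r},\qquad1\le r\le c.
$$
Each quotient ring is resolved by the tensor product of a Koszul complex and an Eagon-Northcott complex. Replacing $g_i$ by $g_i+h_i$ gives a filtered complex whose associated graded is this resolution. So the colengths are unchanged, and the same formula gives $\mu(X)=\mu(X_0)$.
\end{proof}

\section{Proofs of Theorems \ref{main1} and \ref{main2}}\label{sect:proofs}

\begin{proof}[Proof of Theorem \ref{main2}]
Since $A$ is finite dimensional, it is a quotient of $P$ in which $(x_1,\dots,x_N)^{k+1}$ vanishes for some $k$. Choose a linear form on $A_{n-2}$ which is nonzero on the socle, and let $\lambda$ be its pullback to $P_{n-2}$. As $A$ is Gorenstein, the induced pairing $A_{j-1}\times A_{n-1-j}\to\C$ is perfect. So \eqref{cat} has rank $\dim A_{j-1}$.

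Take $d$ satisfying \eqref{large}, and let $X_0$ be the cone over a smooth complete intersection of $c$ hypersurfaces of degree $d$ in $\PP^{N-1}$. Theorem \ref{thm:pert} gives the required $X$.
\end{proof}

To deduce Theorem \ref{main1}(ii) we need enough algebras. Put $m:=n-2\geq2$. We call a finite dimensional graded algebra $A=A_0\oplus\dots\oplus A_m$ \emph{admissible} if $A_0$ is local, $A$ is generated by $A_0$ and $A_1$, and $A$ is Gorenstein with socle in degree $m$. Any such algebra satisfies the hypotheses of Theorem \ref{main2} once $c$ is large. Its Hilbert series $H_A(t):=\sum_i\dim A_i\,t^i$ is \emph{symmetric}, meaning that $H_A(t)=t^mH_A(1/t)$. We use two standard constructions.

\smallskip
\emph{Idealisation.} Let $B=\C\oplus B_1\oplus\dots\oplus B_m$ be generated by $B_1$, with socle $B_m$. Give the dual space $B_i^*$ degree $m-i$. Then the square-zero extension $A:=B\oplus B^*$ is Gorenstein with socle $B_0^*$. The module $B^*$ is generated by $B_m^*\subset A_0$, so $A$ is admissible, and
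\begin{equation}\label{ideal}
H_A(t)\ =\ H_B(t)+t^mH_B(1/t).
\end{equation}
For $B=\C[p_1,p_2,p_3]/(p_1,p_2,p_3)^3$ we get $H_A=7+6t+7t^2$. This algebra has six generators in degree $0$ and three in degree $1$. So Theorem \ref{main2} applies with $n=4$, $c=3$, and gives \eqref{example}.

\smallskip
\emph{Connected sum.} If $A$ and $A'$ are admissible, their fibre product over $\C$ has a two dimensional socle, spanned by the socles of $A$ and $A'$. Dividing by any third line in this socle gives an admissible algebra $A\#A'$, with
\begin{equation}\label{sum}
H_{A\#A'}\ =\ H_A+H_{A'}-(1+t^m).
\end{equation}

\begin{Lemma}\label{lem:all}
Every symmetric polynomial with integer coefficients differs from some $H_A$, with $A$ admissible, by an integer multiple of $1+t+\dots+t^m$.
\end{Lemma}
\begin{proof}
Let $\Lambda$ be the lattice of symmetric integer polynomials modulo $1+t+\dots+t^m$. Let $\Gamma\subset\Lambda$ be the set of classes of $H_A-(1+t^m)$ for admissible $A$. We must show that $\Gamma=\Lambda$. By \eqref{sum}, $\Gamma$ is closed under addition.

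For $0\le i\le m/2$ put $e_i:=t^i+t^{m-i}$. The $e_i$ span $\Lambda\ot\R$ and satisfy a linear relation there with all coefficients positive. So $0$ is in the interior of their convex hull. Moreover the $e_i$ with $i<m/2$ generate $\Lambda$.

For each $r\geq1$ there is a square-zero algebra with Hilbert series $1+rt$. A nondegenerate quadratic form of rank $r$ gives a Gorenstein algebra with Hilbert series $1+rt+t^2$. A tensor product $B$ of $m-2i$ algebras of the first kind and $i$ of the second is generated by $B_1$ and has socle $B_m$. Its Hilbert series is
$$
H_B\ =\ \prod_{l=1}^{m-2i}(1+r_lt)\prod_{l=m-2i+1}^{m-i}(1+r_lt+t^2).
$$
Let $\gamma_i(r_1,\dots,r_{m-i})\in\Gamma$ be the class of its idealisation. It is affine in each $r_l$, and by \eqref{ideal} the coefficient of $r_1\cdots r_{m-i}$ is $e_i$.

So $\gamma_i(r,\dots,r)/r^{m-i}$ tends to $e_i$ as $r\to\infty$. For large $r$, every element of $\Lambda$ is therefore a nonnegative rational combination of the $\gamma_i(r,\dots,r)$. In particular, for $\gamma\in\Gamma$ we have $-q\gamma\in\Gamma$ for some integer $q\geq1$. Adding $q-1$ copies of $\gamma$ gives $-\gamma\in\Gamma$. Hence $\Gamma$ is a subgroup. It then contains
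$$
\sum_{r_1,\dots,r_{m-i}\in\{1,2\}}(-1)^{r_1+\dots+r_{m-i}}\,\gamma_i(r_1,\dots,r_{m-i})\ =\ e_i
$$
for each $i$, so $\Gamma=\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
In (i) the case $c=1$ is trivial, so let $c=2$. Tensor $K$ with the exact sequence on $\PP^1$
$$
0\ \To\ \cO(j-1)\ \To\ \cO(j)^{\oplus2}\ \To\ \cO(j+1)\ \To\ 0.
$$
Since $H^1(K(j-1))=0$, Lemma \ref{lem:K} gives an exact sequence
$$
S_{j-1}\ \To\ S_j^{\oplus2}\ \To\ S_{j+1}\ \To\ 0.
$$
Hence $2\tau_j\le\tau_{j-1}+\tau_{j+1}$. A symmetric convex sequence is non-increasing up to its middle, which proves (i).

For (ii), Lemma \ref{lem:all} gives an admissible algebra $A$ and an integer $b$ with $\dim A_{j-1}=b-a_j$ for $1\le j\le n-1$. The singularity provided by Theorem \ref{main2} has $\tau_j=\mu-b+a_j$. As $a_1=0$, this is $\tau+a_j$.
\end{proof}

\appendix
\section{The sum of the generalised Tjurina numbers}\label{app}
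For hypersurfaces, Liu \cite{Li} deduced $\mu\le(n+1)\tau$ from the Brian\c{c}on-Skoda theorem. We record the form this takes for an ICIS $X$ of dimension $n\geq2$. The proof adapts the duality argument for the Brian\c{c}on-Skoda theorem in \cite{LT}. Let $\mu'$ be the Milnor number of a general hyperplane section of $X$.

\begin{Prop}
We have $\mu+\mu'\le\tau_0+\tau_1+\dots+\tau_n$.
\end{Prop}
\begin{proof}
For a general linear form $\ell$, consider the complex of K\"ahler differentials
$$
C\ :=\ \big\{\cO_X\xrightarrow{\,d\ell\,}\Omega^1_X\xrightarrow{\,d\ell\,}\cdots\xrightarrow{\,d\ell\,}\Omega^n_X\big\}.
$$
By \cite{G1}, $\dim H^n(C)=\mu+\mu'$. The wedge product, with the usual signs, and the natural map $\Omega^n_X\to\omega_X\cong\cO_X$ define
$$
\alpha\ :\ C\ \To\ \RHom(C,\omega_X)[-n].
$$

Let $\pi:Y\to X$ be a resolution dominating the Nash blowup, and let $\widetilde\Omega$ be the rank $n$ locally free quotient of $\pi^*\Omega^1_X$. A general hyperplane contains no limit of tangent spaces of $X$ at $0$, so $d\ell$ is a nowhere vanishing section of $\widetilde\Omega$. Hence $\widetilde C:=(\Lambda^\bullet\widetilde\Omega,\,d\ell)$ is exact. The map $\Omega^n_X\to\omega_X$ factors through $R\pi_*\Lambda^n\widetilde\Omega\to R\pi_*\omega_Y\to\omega_X$, since this holds generically and $\omega_X$ is torsion free. So $\alpha$ factors through $R\pi_*\widetilde C=0$. Therefore $H^n(C)$ is a quotient of $H^{n-1}(\Cone\alpha)$.

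The stupid filtration of $C$ induces a filtration of $\Cone\alpha$ with graded pieces $E_j[j-n]$ for $0\le j\le n$, where
$$
E_j\ :=\ \Cone\big(\Omega_X^{n-j}\To\RHom(\Omega^j_X,\omega_X)\big).
$$
So it is enough to show that $\dim H^{j-1}(E_j)=\tau_j$. By the acyclicity lemma, $\Omega^j_X$ is resolved by the $j$th exterior power of the complex $\phi^*:\cO_X^c\to\cO_X^N$. For $j\geq2$ this gives
$$
H^{j-1}(E_j)\ =\ \Ext^{j-1}(\Omega^j_X,\cO_X)\ =\ H^{-1}(K(j)).
$$
For $j=1$, both $H^0(E_1)$ and $H^{-1}(K(1))$ are the quotient of $\ker\phi$ by the vector fields given by Cramer's rule. In these cases Lemma \ref{lem:K}, whose proof also works for $c=1$, shows that the dimension is $\tau_j$. For $j=0$ we get $H^0_{\fm}(\Omega^n_X)$. This is dual to $\Ext^n(\Omega^n_X,\cO_X)=\Sym^nT$, so it has dimension $\tau_n=\tau_0$.
\end{proof}

\begin{thebibliography}{WW}
\bibitem[Al]{Al} P. Almir\'on, \emph{On the quotient of Milnor and Tjurina numbers for two-dimensional isolated hypersurface singularities}, arXiv:1910.12843.
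\bibitem[Bo]{Bo} M. Boij, \emph{Graded Gorenstein Artin algebras whose Hilbert functions have a large number of valleys}, Comm. Algebra 23 (1995).
\bibitem[Di]{Di} A. Dimca, \emph{Residues and cohomology of complete intersections}, Duke Math. J. 78 (1995).
\bibitem[EU]{EU} D. Eisenbud and B. Ulrich, \emph{Duality and socle generators for residual intersections}, J. Reine Angew. Math. 756 (2019).
\bibitem[G1]{G1} G.-M. Greuel, \emph{Der Gau\ss-Manin-Zusammenhang isolierter Singularit\"aten von vollst\"andigen Durchschnitten}, Math. Ann. 214 (1975), 235--266.
\bibitem[G2]{G2} G.-M. Greuel, \emph{Dualit\"at in der lokalen Kohomologie isolierter Singularit\"aten}, Math. Ann. 250 (1980), 157--173.
\bibitem[GH]{GH} G.-M. Greuel and H. A. Hamm, \emph{Invarianten quasihomogener vollst\"andiger Durchschnitte}, Invent. Math. 49 (1978).
\bibitem[KL]{KL} Y.-H. Kiem and J. Li, \emph{Localizing virtual cycles by cosections}, J. Amer. Math. Soc. 26 (2013).
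\bibitem[Ko]{Ko} K. Konno, \emph{On the variational Torelli problem for complete intersections}, Compositio Math. 78 (1991).
\bibitem[LT]{LT} J. Lipman and B. Teissier, \emph{Pseudo-rational local rings and a theorem of Brian\c{c}on-Skoda about integral closures of ideals}, Michigan Math. J. 28 (1981).
\bibitem[Li]{Li} Y. Liu, \emph{Milnor and Tjurina numbers for a hypersurface germ with isolated singularity}, C. R. Math. Acad. Sci. Paris 356 (2018).
\bibitem[Lo]{Lo} E. Looijenga, \emph{Isolated singular points on complete intersections}, London Math. Soc. Lecture Note Series 77, 1984.
\bibitem[LS]{LS} E. Looijenga and J. Steenbrink, \emph{Milnor number and Tjurina number of complete intersections}, Math. Ann. 271 (1985).
\bibitem[Na]{Na} I. Naruki, \emph{Some remarks on isolated singularity and their application to algebraic manifolds}, Publ. RIMS 13 (1977).
\bibitem[Oh]{Oh} J. Oh, \emph{Virtual cycles on projective completions and quantum Lefschetz formula}, arXiv preprint, 2022.
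\bibitem[PU]{PU} A. J. Parameswaran and M. Upmanyu, \emph{Milnor and Tjurina numbers for an isolated complete intersection singularity}, arXiv:2305.18781.
\bibitem[St]{St} R. Stanley, \emph{Hilbert functions of graded algebras}, Adv. Math. 28 (1978).
\bibitem[V1]{V1} H. Vosegaard, \emph{A characterization of quasi-homogeneous complete intersection singularities}, J. Algebraic Geom. 11 (2002), 581--597.
\bibitem[V2]{V2} H. Vosegaard, \emph{Generalized Tjurina numbers of an isolated complete intersection singularity}, Math. Ann. 322 (2002).
\bibitem[We]{We} J. Weyman, \emph{Cohomology of vector bundles and syzygies}, Cambridge Tracts in Math. 149, 2003.
\bibitem[Ya]{Ya} S. S.-T. Yau, \emph{Kohn-Rossi cohomology and its application to the complex Plateau problem, I}, Ann. of Math. 113 (1981).
\end{thebibliography}

\end{document}
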